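\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}^u_p}
\newcommand{\E}{\mathcal{E}^s_{u,p,q}}
\newcommand{\nm}[2]{\big\| #1 \,\big|\, #2 \big\|}
\newcommand{\Nm}[2]{\Big\| #1 \,\Big|\, #2 \Big\|}
\newcommand{\op}[1]{\nm{#1}{\mathcal{L}(\E)}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
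\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp Bounds for Dilation Operators\\ on Triebel-Lizorkin-Morrey Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We determine, up to constants, the (quasi-)norm of the dilation operator $D_\lambda\colon f\mapsto f(\lambda\,\cdot)$ on the Triebel-Lizorkin-Morrey space $\E(\R)$ for all $\lambda>0$ and all admissible parameters. For $\lambda\ge2$ and $s\ne\sigma_p$ it has the order $\lambda^{\max\{s,\sigma_p\}-\frac du}$. On the line $s=\sigma_p$ with $p<1$ this power has to be multiplied by $(\log\lambda)^{\max\{\frac1p,\frac1q-\frac1p\}}$. For $s=0$ and $p=1$ the factor is $(\log\lambda)^{\max\{1,\frac1q-\frac12\}}$, except at $q=\frac23$, where it is $\log\lambda\,\sqrt{\log\log\lambda}$ for large $\lambda$. This closes all gaps in a recent theorem of Hovemann and Weimar. It also settles the cases left open by Schneider and Vyb\'iral in 2009 for the classical spaces $F^s_{p,q}(\R)$. As an application we find exactly when the homogeneous Littlewood-Paley expression may be used in the (quasi-)norm of $\E(\R)$.

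\section{Introduction and Main Results}

The Triebel-Lizorkin spaces $F^s_{p,q}(\R)$ measure smoothness by an $L_p(\ell_q)$-norm of dyadic frequency pieces; see \cite{Tr83}. Replacing $L_p$ by the Morrey space $\M$, Tang and Xu \cite{TX} obtained the \emph{Triebel-Lizorkin-Morrey spaces}
$$
\E(\R),\qquad 0<p\le u<\infty,\quad 0<q\le\infty,\quad s\in\re,
$$
which reduce to $F^s_{p,q}(\R)$ for $u=p$. A systematic account is given in \cite{YSY}. These spaces are inhomogeneous, so the \emph{dilation operators}
$$
D_\lambda\colon f\mapsto f(\lambda\,\cdot),\qquad\lambda>0,
$$
do not act on them as multiples of isometries. Our subject is the growth of their operator (quasi-)norms. For large $\lambda$ the critical smoothness is $\sigma_p:=d\max\{0,\frac1p-1\}$.

For Besov and Triebel-Lizorkin spaces with $s>\sigma_p$ the answer can be found in the books of Triebel \cite[Sect.~3.4.1]{Tr83} and of Edmunds and Triebel \cite[Sect.~2.3.1]{ET}. The latter mentions the line $s=\sigma_p$ as an open problem. On this line Besov spaces were treated by Vyb\'iral \cite{Vy} and Schneider \cite{Sch}, and Triebel-Lizorkin spaces by Schneider and Vyb\'iral \cite{SV}, whose estimates do not match if $q<p\le1$.

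The closest earlier work, and to our knowledge the best available, is due to Hovemann and Weimar \cite[Thm.~1.1]{HW}. For $\lambda\ge2$ they found the order of the (quasi-)norm of $D_\lambda$ on $\E(\R)$ if $s>\sigma_p$, if $p>1$, and if $p=1$ and $s<0$. Two regions remained.
\begin{itemize}
\item For $s=\sigma_p$ and $p\le1$ they bound the (quasi-)norm by $\lambda^{\sigma_p-\frac du}(\log_2\lambda)^\beta$ from above with $\beta=\max\{\frac1p,\frac1q\}$. From below they obtain $\beta=\max\{1,\frac1q-\frac12\}$ if $p=u=1$ and $\beta=\frac1p$ if $p=u<1$; for $q<\infty$ these are the exponents of \cite{SV}. If $p<u$, their lower bounds have $\beta=\max\{0,\frac1q-\frac12\}$ for $p=1$ and $\beta=0$ for $p<1$.
\item For $s<\sigma_p$, $p<1$ and $p<u$ even the power is undetermined. Their upper bound is $\lambda^{\sigma_p-\frac du}$, and their lower bound is $\lambda^{\max\{s,\sigma_u\}-\frac du}$, with an additional logarithm in one special case.
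\end{itemize}

We give matching bounds in all cases. With $\frac1\infty:=0$, define for $t\ge1$
\begin{equation}\label{eq:Lambda}
\Lambda_{p,q}(t):=\begin{cases}
t^{\max\{0,\frac1q-\frac12\}},& p>1,\\[2pt]
t^{\max\{1,\frac1q-\frac12\}},& p=1,\ q\ne\frac23,\\[2pt]
t\,\sqrt{\log_2(1+t)},& p=1,\ q=\frac23,\\[2pt]
t^{\max\{\frac1p,\frac1q-\frac1p\}},& p<1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<p\le u<\infty$, $0<q\le\infty$ and $s\in\re$. The (quasi-)norm of $D_\lambda$ on $\E=\E(\R)$ is of order $1$ for $\frac12<\lambda<2$. For the other factors it behaves as follows.
\begin{enumerate}
\item If $\lambda\ge2$ and $s\ne\sigma_p$, then
$$\op{D_\lambda}\sim\lambda^{\max\{s,\sigma_p\}-\frac du}.$$
\item If $\lambda\ge2$ and $s=\sigma_p$, then
$$\op{D_\lambda}\sim\lambda^{\sigma_p-\frac du}\,\Lambda_{p,q}(\log_2\lambda).$$
\item If $0<\lambda\le\frac12$, then
$$\op{D_\lambda}\sim\lambda^{\min\{s,0\}-\frac du}\cdot\begin{cases}1,&s\ne0,\\ |\log_2\lambda|^{\max\{0,\frac12-\frac1q\}},&s=0.\end{cases}$$
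\end{enumerate}
The constants do not depend on $\lambda$.
\end{theorem}

In particular, the Morrey parameter $u$ enters only through the factor $\lambda^{-\frac du}$. The new assertions in (i) and (ii) are those in the two regions listed above. Part (iii) is more elementary and is included to cover all factors; we claim no novelty for it in the classical case $u=p$. Part (ii) is new for the classical spaces as well.

\begin{corollary}\label{cor:main}
Let $0<p\le1$, $0<q\le\infty$ and $\lambda\ge2$. Then, with constants independent of $\lambda$,
$$
\nm{D_\lambda}{\mathcal L\big(F^{\sigma_p}_{p,q}(\R)\big)}\sim\lambda^{-d}\cdot\begin{cases}
(\log_2\lambda)^{\frac1p},&p<1,\ q\ge\frac p2,\\
(\log_2\lambda)^{\frac1q-\frac1p},&p<1,\ q<\frac p2,\\
\log_2\lambda,&p=1,\ q>\frac23,\\
\log_2\lambda\,\sqrt{\log_2(1+\log_2\lambda)},&p=1,\ q=\frac23,\\
(\log_2\lambda)^{\frac1q-\frac12},&p=1,\ q<\frac23.
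\end{cases}
$$
\end{corollary}

So for $q<p\le1$ the upper bound of \cite{SV,HW} is never sharp. Their lower bound for $u=p$ fails to be sharp exactly if $q<\frac p2<\frac12$ or $(p,q)=(1,\frac23)$.

Our upper bounds rest on a dyadic inequality of Cascante, Ortega and Verbitsky \cite{COV}. For $p=1$ we combine it with a Carleson-type estimate for Poisson integrals. This estimate is a discrete variant of the classical idea of controlling Littlewood-Paley functions by powers of positive harmonic functions; cf.\ \cite[Ch.~IV]{St}. For $p<1$ we use the strict subadditivity of $t\mapsto t^p$ instead. The lower bounds are transferred from the torus in the spirit of de Leeuw \cite{dL}. Lacunary sums and single bumps already served as test functions in \cite{SV,HW}. We add sums of bumps on lattices of all scales and, for the iterated logarithm, an average of Riesz products driven by a renewal process.

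Section~\ref{sec:prelim} contains definitions and the results we quote. In Section~\ref{sec:bounds} we reduce the problem to dyadic factors, prove the upper and the lower bounds for $\lambda\ge2$, treat $\lambda\le\frac12$, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:norms} gives the application to equivalent (quasi-)norms.

\medskip
\noindent\textbf{Notation.} We write $\nm{\cdot}{X}$ for the (quasi-)norm of $X$ and $\mathcal L(X)$ for the bounded linear operators on $X$. Function spaces are over $\R$ unless indicated otherwise. The Schwartz space and its dual are $\cs$ and $\cs'$, the Fourier transform is $\cf$, and the \emph{spectrum} of $f$ is $\supp\cf f$. Open balls are denoted by $B(y,\rho)$ and indicator functions by $\chi_E$. The torus $\T^d=\R/2\pi\Z^d$ carries normalized measure. The constants in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $d,s,u,p,q$ and on fixed auxiliary functions. Sums of $q$-th powers are read as suprema if $q=\infty$.

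\section{Preliminaries}\label{sec:prelim}

\subsection{Dilations and Frequency Decompositions}

Fix $\varphi_0\in C_0^\infty$ with $0\le\varphi_0\le1$, $\varphi_0(\xi)=1$ for $|\xi|\le\frac54$ and $\varphi_0(\xi)=0$ for $|\xi|\ge\frac32$. Put $\psi:=\varphi_0-\varphi_0(2\,\cdot)$ and $\psi_k:=\psi(2^{-k}\cdot)$ for $k\in\Z$. Then $\psi_k\ge0$, the support of $\psi_k$ lies in $\{\frac582^k\le|\xi|\le\frac322^k\}$, and
\begin{equation}\label{eq:plateau}
\psi_k(\xi)=1\quad\text{and}\quad\psi_m(\xi)=0\ \ (m\ne k)\qquad\text{if}\quad\tfrac342^k\le|\xi|\le\tfrac542^k .
\end{equation}
For $f\in\cs'$ and $k\in\Z$ let
$$
S_kf:=\cf^{-1}[\varphi_0(2^{-k}\cdot)\,\cf f],\qquad \Delta_kf:=\cf^{-1}[\psi_k\,\cf f]=S_kf-S_{k-1}f .
$$
Thus $\Delta_kf=2^{kd}\Psi(2^k\cdot)*f$ with a fixed $\Psi\in\cs$. Dilations are extended to $\cs'$ by duality and satisfy
\begin{equation}\label{eq:commute}
S_kD_{2^j}=D_{2^j}S_{k-j},\qquad\Delta_kD_{2^j}=D_{2^j}\Delta_{k-j},\qquad j,k\in\Z.
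\end{equation}
We also fix $\zeta\in\cs$ with spectrum in $B(0,\frac14)$ and $|\zeta|\ge1$ on $[-\pi,\pi]^d$. A sufficiently wide dilate of any band-limited Schwartz function with value $2$ at the origin will do.

\subsection{Dyadic Cubes and Maximal Functions}

For $\ell\in\N_0$ let $\cq_\ell$ be the family of half-open dyadic cubes of side length $2^\ell$, and put $\cq^j:=\cq_0\cup\dots\cup\cq_{j-1}$ for $j\in\N$. The center of $Q$ is $x_Q$. By $\mathrm M$ we denote the Hardy-Littlewood maximal operator. It is bounded on $L_t$ and on $L_t(\ell_2)$ for $1<t<\infty$; see \cite{FS}. We need the following case of \cite[Prop.~2.2]{COV}.

\begin{prop}\label{prop:COV}
Let $1<t<\infty$. There is a constant $c_t$ such that for all $j\in\N$ and all non-negative numbers $(a_Q)_{Q\in\cq^j}$
$$
\int_{\R}\Big(\sum_{Q\in\cq^j}a_Q\chi_Q\Big)^t\dd x\le c_t\sum_{R\in\cq^j}a_R|R|\,\Big(\frac1{|R|}\sum_{Q\in\cq^j,\,Q\subseteq R}a_Q|Q|\Big)^{t-1}.
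$$
\end{prop}

\subsection{Morrey Spaces $\M(\R)$}

\begin{defi}
For $0<p\le u<\infty$ the space $\M$ consists of all measurable $g$ with
$$
\nm{g}{\M}:=\sup_{B}|B|^{\frac1u-\frac1p}\,\nm{g}{L_p(B)}<\infty,
$$
where $B$ runs through all balls in $\R$.
\end{defi}

A change of variables gives $\nm{D_\lambda g}{\M}=\lambda^{-\frac du}\nm{g}{\M}$. Splitting $\R$ into dyadic annuli around $y$ gives
\begin{equation}\label{eq:weight}
\int_{\R}|g(x)|^p\Big(1+\frac{|x-y|}{\rho}\Big)^{-d-1}\dd x\lesssim\rho^{d(1-\frac pu)}\nm{g}{\M}^p,\qquad y\in\R,\ \rho>0.
\end{equation}
The next lemma is a standard estimate of Plancherel-P\'olya type.

\begin{lemma}\label{lem:PP}
Let $g\in\cs'$ have spectrum in $B(0,4)$ and belong to $\M$. Then for $B=B(y,\rho)$ with $\rho\ge1$
$$
\sum_{Q\in\cq_0,\ Q\cap B\ne\emptyset}\ \sup_Q|g|^p\lesssim\rho^{d(1-\frac pu)}\nm{g}{\M}^p .
$$
If the spectrum lies in $B(0,2^{k+2})$ instead, $k\in\N_0$, then $\nm{g}{L_\infty}\lesssim2^{k\frac du}\nm{g}{\M}$.
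\end{lemma}

\begin{proof}
The function $g\,\zeta(\cdot-x_Q)$ belongs to $\cs$ and has spectrum in $B(0,5)$. By Nikol'skij's inequality \cite[Sect.~1.3.2]{Tr83} its $L_\infty$-norm is bounded by a constant times its $L_p$-(quasi-)norm. Hence $\sup_Q|g|^p\lesssim\int|g(x)|^p|\zeta(x-x_Q)|^p\dd x$. If $Q$ meets $B$, then $1+|x-y|/\rho\lesssim1+|x-x_Q|$. So the sum of $|\zeta(x-x_Q)|^p$ over these $Q$ is $\lesssim(1+|x-y|/\rho)^{-d-1}$, and \eqref{eq:weight} gives the first claim. For the second one apply the first to $D_{2^{-k}}g$ with $\rho=1$.
\end{proof}

\subsection{Triebel-Lizorkin-Morrey Spaces $\E(\R)$}

\begin{defi}
Let $0<p\le u<\infty$, $0<q\le\infty$ and $s\in\re$. The space $\E$ consists of all $f\in\cs'$ with
$$
\nm{f}{\E}:=\Nm{\Big(|S_0f|^q+\sum_{k=1}^\infty2^{ksq}|\Delta_kf|^q\Big)^{\frac1q}}{\M}<\infty .
$$
\end{defi}

Other admissible choices of $\varphi_0$ give equivalent (quasi-)norms \cite[Thm.~2.8]{TX}, so our choice is no restriction. Following \cite[Def.~4.1]{HW}, we write
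$$
|f|_K:=\Nm{\Big(\sum_{k\ge-K}2^{ksq}|\Delta_kf|^q\Big)^{\frac1q}}{\M},\qquad K\in\Z\cup\{\infty\}.
$$
From \cite{HW} we use the following three facts.

\begin{prop}[{\cite[Prop.~3.1, Prop.~3.3, Lem.~4.2(ii)]{HW}}]\label{prop:HW}
Let $0<p\le u<\infty$, $0<q\le\infty$, $s\in\re$ and $j\in\N$.
\begin{enumerate}
\item $\op{D_\mu}\sim1$ uniformly in $\frac12<\mu<2$.
\item $\op{D_{2^j}}\lesssim2^{j(\max\{s,\sigma_p\}-\frac du)}$ if $s\ne\sigma_p$. If $p>1$ and $s=0$, then $\op{D_{2^j}}\lesssim2^{-j\frac du}j^{\max\{0,\frac1q-\frac12\}}$.
\item $\nm{S_{-j}f}{\M}\lesssim2^{j\sigma_p}\nm{S_0f}{\M}$ for all $f\in\cs'$.
\end{enumerate}
\end{prop}

For small $\lambda$ we need one more classical estimate. It follows from the dyadic annuli criterion for $F^0_{p,2}$ (\cite[Prop.~6.3]{YSY}, in the form of \cite[Prop.~2.8]{HW}) and the identification of $F^0_{p,2}$ with the local Hardy space $h_p$ \cite[Sect.~2.5.8]{Tr83}.

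\begin{prop}\label{prop:hp}
Let $0<p<\infty$ and $v_0,\dots,v_j\in\cs$. Suppose that $v_0$ has spectrum in $B(0,4)$ and that $v_k$ has spectrum in $B(0,2^{k+2})\setminus B(0,2^{k-3})$ for $k\ge1$. Then, uniformly in $j$,
$$\Nm{\sum_kv_k}{L_p}\lesssim\Nm{\Big(\sum_k|v_k|^2\Big)^{\frac12}}{L_p}.$$
\end{prop}

\section{Bounds for the (Quasi-)Norm of $D_\lambda$ on $\E(\R)$}\label{sec:bounds}

\subsection{Reduction to Dyadic Factors}\label{sec:red}

By Proposition~\ref{prop:HW}(i) and the group law, $D_\lambda$ and $D_{2^j}$ have comparable (quasi-)norms whenever $\frac12<2^{-j}\lambda<2$. Hence it suffices to consider $\lambda=2^j$ with $j\in\Z$. By \eqref{eq:commute},
\begin{equation}\label{eq:formula}
\nm{D_{2^j}f}{\E}\sim2^{-j\frac du}\Big(\nm{S_{-j}f}{\M}+2^{js}|f|_{j-1}\Big),\qquad j\in\Z .
\end{equation}
For $j\in\N$ we define
$$
C_j:=\sup\big\{|f|_{j-1}\ :\ \nm{f}{\E}\le1\big\}.
$$
Then \eqref{eq:formula} and Proposition~\ref{prop:HW}(iii) yield
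\begin{equation}\label{eq:Cj}
2^{j(s-\frac du)}C_j\lesssim\op{D_{2^j}}\lesssim2^{j(s-\frac du)}\big(C_j+2^{j(\sigma_p-s)}\big).
\end{equation}
The next two subsections estimate $C_j$.

\subsection{Upper Bounds for $\lambda\ge2$}

New upper bounds are needed only for $s=\sigma_p$ and $p\le1$. For $0<q<p\le1$ and $j\in\N$ put
$$
G_jg:=\Big(\sum_{\ell=0}^{j-1}2^{-\ell\sigma_pq}|\Delta_{-\ell}g|^q\Big)^{\frac1q},\qquad
\|g\|_{(p)}:=\Big(\sum_{Q\in\cq_0}\nm{g}{L_1(Q)}^p\Big)^{\frac1p}.
$$
Note that $\nm{g}{L_1}\le\|g\|_{(p)}$, with equality for $p=1$. We first estimate $G_jg$ in $L_p$, beginning with $p=1$.

\begin{prop}\label{prop:p=1}
Let $0<q<p=1$. Then $\nm{G_jg}{L_1}\lesssim\Lambda_{1,q}(j)\,\nm{g}{L_1}$ for all $g\in L_1$ and $j\in\N$.
\end{prop}

\begin{proof}
\emph{Step 1 (Preparations).} Splitting $g$ into four parts, we may assume that $g\ge0$ and $g\ne0$. Let $P_t$ be the Poisson kernel. It has the multiplier $e^{-t|\xi|}$ and integral $1$, and $P_t(x)\sim t^{-d}(1+|x|/t)^{-d-1}$. For $\ell\in\N_0$ put $w_\ell:=P_{2^\ell}*g$. These functions are positive and bounded, and they satisfy $w_{\ell+1}=P_{2^\ell}*w_\ell$ and $\int w_\ell=\int g$. The size of $P_t$ implies
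\begin{equation}\label{eq:harnack}
w_\ell(y)\lesssim(1+2^{-\ell}|x-y|)^{d+1}\,w_{\ell'}(x),\qquad x,y\in\R,\quad|\ell-\ell'|\le1.
\end{equation}
For $Q\in\cq_\ell$ define
$$
w_Q:=\inf_Qw_{\ell+1},\qquad\varepsilon_Q:=w_Q^{-1}\sup_Q|\Delta_{-\ell}g| .
$$
By \eqref{eq:harnack} we have $w_{\ell+1}\sim w_Q$ on $Q$. Finally, let $\gamma_\ell:=w_{\ell+1}^q-P_{2^\ell}*(w_\ell^q)$.

\emph{Step 2 (A pointwise estimate).} We show that
\begin{equation}\label{eq:gap}
\varepsilon_Q^2\,w_Q^q\lesssim\gamma_\ell(x),\qquad x\in Q\in\cq_\ell .
\end{equation}
Fix $x$ and put $r(y):=w_\ell(y)/w_{\ell+1}(x)$. Since $\int P_{2^\ell}(x-y)\,r(y)\dd y=1$, we have
$$
\gamma_\ell(x)=w_{\ell+1}(x)^q\int P_{2^\ell}(x-y)\,\big[1+q(r(y)-1)-r(y)^q\big]\dd y .
$$
By Taylor's formula the bracket is at least $\frac{q(1-q)}2(r(y)-1)^2\max\{1,r(y)\}^{-2}$. Put $k(y):=2^{-\ell d}(1+2^{-\ell}|x-y|)^{-3(d+1)}$. Bounding $r(y)$ by \eqref{eq:harnack}, we obtain
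\begin{equation}\label{eq:gap2}
\gamma_\ell(x)\gtrsim w_Q^q\int k(y)\,(r(y)-1)^2\dd y .
\end{equation}
Let $\Theta\in\cs$ be the convolution kernel of the multiplier $\psi(\xi)e^{|\xi|}\in C_0^\infty$, and let $\Theta_\ell:=2^{-\ell d}\Theta(2^{-\ell}\cdot)$. Then $\Delta_{-\ell}g=\Theta_\ell*w_\ell$ and $\int\Theta_\ell=0$. Hence for $x'\in Q$
$$
|\Delta_{-\ell}g(x')|=w_{\ell+1}(x)\,\Big|\int\Theta_\ell(x'-y)\,(r(y)-1)\dd y\Big|\lesssim w_Q\int k(y)\,|r(y)-1|\dd y .
$$
Since $\int k\lesssim1$, the Cauchy-Schwarz inequality and \eqref{eq:gap2} give \eqref{eq:gap}. In particular $\gamma_\ell\ge0$. Moreover $\varepsilon_Q\lesssim1$, because $\gamma_\ell\le w_{\ell+1}^q$.

\emph{Step 3 (A Carleson-type estimate).} Let $R\in\cq_n$ and $x\in R$. For $0\le\ell\le n+1$ put $\beta_\ell:=(P_{2^{n+2}-2^\ell}*w_\ell^q)(x)\ge0$. For $\ell\le n$ the semigroup property gives
$$
\beta_{\ell+1}-\beta_\ell=(P_{2^{n+2}-2^{\ell+1}}*\gamma_\ell)(x)\gtrsim\frac1{|R|}\int_R\gamma_\ell(y)\dd y ,
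$$
since $2^{n+1}\le2^{n+2}-2^{\ell+1}\le2^{n+2}$. Further, $\beta_{n+1}\le w_{n+2}(x)^q\lesssim w_R^q$ by $\gamma_{n+1}\ge0$ and \eqref{eq:harnack}. Summing over $\ell$ and using \eqref{eq:gap}, we find
\begin{equation}\label{eq:carleson}
\frac1{|R|}\sum_{Q\in\cq^j,\,Q\subseteq R}\varepsilon_Q^2\,w_Q^q\,|Q|\lesssim w_R^q,\qquad R\in\cq^j .
\end{equation}

\emph{Step 4 (Sorting the cubes).} Let $L:=\lfloor\log_2j\rfloor+1$. We partition $\cq^j$ into
$$
\mathcal A_0:=\{\varepsilon_Q^2>\tfrac12\},\qquad\mathcal A_b:=\{2^{-b-1}<\varepsilon_Q^2\le2^{-b}\}\quad(0<b<L),\qquad\mathcal A_L:=\{\varepsilon_Q^2\le2^{-L}\}.
$$
The numbers $m_b:=\sum_{Q\in\mathcal A_b}w_Q|Q|$ satisfy
\begin{equation}\label{eq:mass}
\sum_{b=0}^Lm_b\le\sum_{\ell=0}^{j-1}\int w_{\ell+1}=j\,\nm{g}{L_1}.
\end{equation}
We claim that $V_b:=\sum_{Q\in\mathcal A_b}w_Q^q\chi_Q$ satisfies
\begin{equation}\label{eq:Vb}
\int V_b^{1/q}\dd x\lesssim2^{b(\frac1q-1)}\,m_b,\qquad0\le b\le L.
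\end{equation}
If $b<L$, then \eqref{eq:carleson} gives $|R|^{-1}\sum_{Q\in\mathcal A_b,\,Q\subseteq R}w_Q^q|Q|\lesssim2^bw_R^q$. Thus \eqref{eq:Vb} follows from Proposition~\ref{prop:COV} with $t=\frac1q$. If $b=L$, it follows from H\"older's inequality, because each point lies in only $j\le2^L$ cubes of $\cq^j$.

\emph{Step 5 (Conclusion).} On $\mathcal A_b$ we have $\varepsilon_Q\lesssim2^{-b/2}$, so $(G_jg)^q\lesssim\sum_b2^{-bq/2}V_b$. We apply the triangle inequality in $L_{1/q}$, then \eqref{eq:Vb}, and then H\"older's inequality:
$$
\nm{G_jg}{L_1}^q\lesssim\sum_{b=0}^L2^{b(1-\frac{3q}2)}m_b^q\le\Big(\sum_{b=0}^L2^{b\frac{2-3q}{2-2q}}\Big)^{1-q}\Big(\sum_{b=0}^Lm_b\Big)^q .
$$
By \eqref{eq:mass},
$$
\nm{G_jg}{L_1}\lesssim j\,\Big(\sum_{b=0}^L2^{b\frac{2-3q}{2-2q}}\Big)^{\frac1q-1}\nm{g}{L_1}.
$$
The middle factor is bounded if $q>\frac23$. It equals $(L+1)^{1/2}$ if $q=\frac23$, and it is of order $2^{L(\frac1q-\frac32)}\sim j^{\frac1q-\frac32}$ if $q<\frac23$.
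\end{proof}

For $p<1$ no cancellation is needed.

\begin{prop}\label{prop:p<1}
Let $0<q<p<1$. Then $\nm{G_jg}{L_p}\lesssim\Lambda_{p,q}(j)\,\|g\|_{(p)}$ for all $j\in\N$ and all $g$ with $\|g\|_{(p)}<\infty$.
\end{prop}

\begin{proof}
\emph{Step 1 (Discretization).} Let $\|g\|_{(p)}=1$ and $t:=\frac pq>1$. Put
$$
\mu(Q):=\int_Q|g|,\qquad a_Q:=|Q|^{-\frac1t}\mu(Q)^q,\qquad g_\ell:=\sum_{Q\in\cq_\ell}|Q|^{-\frac1p}\mu(Q)\chi_Q,\qquad F:=\sum_{Q\in\cq^j}a_Q\chi_Q .
$$
Then $F=\sum_{\ell<j}g_\ell^q$ and $a_Q^t|Q|=\mu(Q)^p$. Since $\sigma_p+d=\frac dp$, the decay of $\Psi$ gives
$$
2^{-\ell\sigma_p}|\Delta_{-\ell}g(x)|\lesssim\sum_{Q\in\cq_\ell}\frac{|Q|^{-\frac1p}\mu(Q)}{(1+2^{-\ell}|x-x_Q|)^{\frac{2d}q+d+1}}\lesssim\big[\mathrm M(g_\ell^{q/2})(x)\big]^{\frac2q}.
$$
In the last step we used $(|Q|^{-1/p}\mu(Q))^{q/2}\lesssim(1+2^{-\ell}|x-x_Q|)^d\,\mathrm M(g_\ell^{q/2})(x)$. The maximal inequality in $L_{2t}(\ell_2)$ now shows that $\nm{G_jg}{L_p}^p\lesssim\int F^t$. It remains to prove
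\begin{equation}\label{eq:goal}
\int F^t\dd x\lesssim j+j^{t-1}.
\end{equation}
The numbers $m_\ell:=\sum_{Q\in\cq_\ell}\mu(Q)^p$ are non-increasing, with $m_0=1$. Thus $\sum_{Q\in\cq^j}a_Q^t|Q|\le j$. In particular $\int F^t\le j^t<\infty$ by H\"older's inequality.

\emph{Step 2 (Branching cubes).} Let $\vartheta:=2^{-\frac d2(1-\frac1t)}<1$, and let $Q'$ run through the $2^d$ dyadic children of a cube $Q$. We call $Q\in\cq^j$ \emph{branching} if $Q\in\cq_0$ or
$$
\sum_{Q'}\mu(Q')^q>\vartheta^{-1}\mu(Q)^q .
$$
Let $\mathcal B$ be the family of branching cubes. The probability vectors $(\pi_i)\in[0,1]^{2^d}$ with $\sum\pi_i^q\ge\vartheta^{-1}$ form a compact set that contains no coordinate vector. Hence there is $c>0$ with $\sum\pi_i^p\ge1+c$ on this set. Consequently
$$
c\,\mu(Q)^p\le\sum_{Q'}\mu(Q')^p-\mu(Q)^p,\qquad Q\in\mathcal B\setminus\cq_0 .
$$
The right-hand side is non-negative for every cube, and its sum over $\cq_\ell$ is $m_{\ell-1}-m_\ell$. Therefore $\sum_{Q\in\mathcal B}\mu(Q)^p\le1+c^{-1}$. For $F_{\mathcal B}:=\sum_{Q\in\mathcal B}a_Q\chi_Q$ H\"older's inequality gives
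\begin{equation}\label{eq:FB}
\int F_{\mathcal B}^t\dd x\le j^{t-1}\sum_{Q\in\mathcal B}\mu(Q)^p\lesssim j^{t-1}.
\end{equation}

\emph{Step 3 (The other cubes).} For $Q\in\cq^j\setminus\cq_0$ we have
$$
\sum_{Q'}a_{Q'}|Q'|=\vartheta^2|Q|^{1-\frac1t}\sum_{Q'}\mu(Q')^q .
$$
This is always at most $2^da_Q|Q|$, and it is at most $\vartheta a_Q|Q|$ if $Q\notin\mathcal B$. For $R\in\cq^j$ let $\Sigma_R$ be the finite sum of $a_Q|Q|$ over all $Q\in\cq^j$ with $Q\subseteq R$. Grouping the cubes $Q\ne R$ by their parents, we get
$$
\Sigma_R\le a_R|R|+\vartheta\,\Sigma_R+2^d\int_RF_{\mathcal B}\dd x .
$$
Hence $\Sigma_R/|R|\lesssim a_R+\inf_R\mathrm MF_{\mathcal B}$. Proposition~\ref{prop:COV} and H\"older's inequality yield
$$
\nm{F}{L_t}^t\lesssim\sum_{R\in\cq^j}a_R^t|R|+\int F\,(\mathrm MF_{\mathcal B})^{t-1}\dd x\lesssim j+\nm{F}{L_t}\,\nm{F_{\mathcal B}}{L_t}^{t-1}.
$$
Since $\nm{F}{L_t}$ is finite, Young's inequality lets us absorb it on the left. Together with \eqref{eq:FB} this proves \eqref{eq:goal}.
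\end{proof}

We pass to Morrey spaces by localization.

\begin{prop}\label{prop:upper}
Let $0<p\le1$, $p\le u<\infty$, $0<q\le\infty$ and $s=\sigma_p$. Then $C_j\lesssim\Lambda_{p,q}(j)$ for all $j\in\N$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $q<p$, and let $g$ have spectrum in $B(0,4)$ and $\nm{g}{\M}\le1$. We show that
\begin{equation}\label{eq:GM}
\nm{G_jg}{\M}\lesssim\Lambda_{p,q}(j).
\end{equation}
Let $B=B(y,\rho)$ with $\rho\ge1$. Write $g=\sum_{i\ge0}g^{(i)}$, where $g^{(0)}$ is the restriction of $g$ to $B(y,2\rho)$ and $g^{(i)}$, $i\ge1$, is its restriction to $B(y,2^{i+1}\rho)\setminus B(y,2^i\rho)$. By Lemma~\ref{lem:PP} the function $g$ is bounded, and
$$
\nm{g^{(i)}}{L_1}\le\|g^{(i)}\|_{(p)}\lesssim(2^i\rho)^{\frac dp-\frac du}.
$$
Propositions~\ref{prop:p=1} and~\ref{prop:p<1} give $|B|^{\frac1u-\frac1p}\nm{G_jg^{(0)}}{L_p}\lesssim\Lambda_{p,q}(j)$. For $i\ge1$ and $x\in B$ the decay of $\Psi$ shows, with $\tau:=2^{i-\ell}\rho$, that
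$$
2^{-\ell\sigma_p}|\Delta_{-\ell}g^{(i)}(x)|\lesssim2^{-\ell\frac dp}(1+\tau)^{-\frac{2d}p}(2^i\rho)^{\frac dp-\frac du}=(2^i\rho)^{-\frac du}\Big(\frac{\tau}{(1+\tau)^2}\Big)^{\frac dp}.
$$
We sum the $q$-th powers over $\ell$ and then over $i$. As $q<1$, this gives $G_j(g-g^{(0)})\lesssim\rho^{-\frac du}$ on $B$. So balls of radius at least $1$ obey the bound required in \eqref{eq:GM}.

For $\rho=1$ we also have $2^{-\ell\sigma_p}|\Delta_{-\ell}g^{(0)}|\lesssim2^{-\ell\frac dp}$. Hence $G_jg\lesssim1$ on every unit ball, and thus on $\R$. This settles the balls of radius less than $1$.

\emph{Step 2.} Let $\nm{f}{\E}\le1$ and $g:=S_1f=S_0f+\Delta_1f$. Then $g$ has spectrum in $B(0,4)$, we have $\nm{g}{\M}\lesssim1$, and $\Delta_{-\ell}f=\Delta_{-\ell}g$ for $\ell\ge0$. If $q<p$, then $|f|_{j-1}\lesssim\nm{G_jg}{\M}+1$, and \eqref{eq:GM} applies. If $q\ge p$, we first bound the $\ell_q$-(quasi-)norm over $0\le\ell<j$ by the $\ell_{q_0}$-quasi-norm with $q_0:=\frac34p$. Since $\Lambda_{p,q_0}(j)=j^{1/p}=\Lambda_{p,q}(j)$, the claim follows again.
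\end{proof}

\subsection{Lower Bounds for $\lambda\ge2$}

For a trigonometric polynomial $h(x)=\sum_{n\in\Z^d}c_ne^{\ii n\cdot x}$ we have $\Delta_kh(x)=\sum_n\psi_k(n)c_ne^{\ii n\cdot x}$. We put
$$
[h]_{s,p,q}:=\Nm{\Big(\sum_{k\ge1}2^{ksq}|\Delta_kh|^q\Big)^{\frac1q}}{L_p(\T^d)}.
$$
The following lemma explains why $u$ plays no role in the lower bounds for $C_j$.

\begin{lemma}\label{lem:transfer}
Let $0<p\le u<\infty$, $0<q\le\infty$, $s\in\re$ and $j\in\N$. For every trigonometric polynomial $h\ne0$ with frequencies $|n|\le2^j$ we have
$$
C_j\gtrsim2^{-js}\,\frac{[h]_{s,p,q}}{\nm{h}{L_p(\T^d)}} .
$$
\end{lemma}

\begin{proof}
For $N\in\N$ let $h_N:=\zeta(\cdot/N)\,h\in\cs$ and $f_N:=D_{2^{-j}}h_N$. The spectrum of $h_N$ lies in $B(0,\frac542^j)$. Hence $S_0f_N=f_N$ and $\Delta_kf_N=0$ for $k\ge1$. Put
$$
H_N:=\Big(\sum_{k=1}^j2^{ksq}|\Delta_kh_N|^q\Big)^{\frac1q},\qquad H:=\Big(\sum_{k=1}^j2^{ksq}|\Delta_kh|^q\Big)^{\frac1q}.
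$$
By \eqref{eq:commute},
\begin{equation}\label{eq:ratio}
C_j\ge\frac{|f_N|_{j-1}}{\nm{f_N}{\E}}=2^{-js}\,\frac{\nm{H_N}{\M}}{\nm{h_N}{\M}} .
\end{equation}
For each frequency $n$ the difference $\Delta_k[\zeta(\cdot/N)e^{\ii n\cdot}]-\psi_k(n)\zeta(\cdot/N)e^{\ii n\cdot}$ is bounded in modulus by a constant times
$$
\int|\psi_k(n+\xi/N)-\psi_k(n)|\,|\cf\zeta(\xi)|\dd\xi ,
$$
which tends to $0$ as $N\to\infty$. Therefore $H_N-|\zeta(\cdot/N)|\,H\to0$ uniformly on $\R$. The cube $[-\pi N,\pi N]^d$ consists of $N^d$ periods of $H$, and $|\zeta(\cdot/N)|\ge1$ on it. Testing the Morrey (quasi-)norm on a ball circumscribed about this cube gives
$$
\liminf_{N\to\infty}N^{-\frac du}\nm{H_N}{\M}\gtrsim[h]_{s,p,q}.
$$
Next let $B$ be a ball of radius $\rho$. If $\rho\le1$, then $|B|^{\frac1u-\frac1p}\nm{h_N}{L_p(B)}\lesssim\nm{h}{L_\infty}$. If $\rho>1$, we cover $B$ by the period cubes $2\pi\nu+[-\pi,\pi]^d$ that meet it. The suprema of $|\zeta(\cdot/N)|^p$ over these cubes add up to at most a constant times $\min\{\rho,N\}^d$. Hence
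$$
|B|^{\frac1u-\frac1p}\nm{h_N}{L_p(B)}\lesssim\rho^{\frac du-\frac dp}\min\{\rho,N\}^{\frac dp}\,\nm{h}{L_p(\T^d)}\le N^{\frac du}\nm{h}{L_p(\T^d)} .
$$
Since $u<\infty$, we obtain $\limsup_NN^{-\frac du}\nm{h_N}{\M}\lesssim\nm{h}{L_p(\T^d)}$. Now let $N\to\infty$ in \eqref{eq:ratio}.
\end{proof}

\begin{prop}\label{prop:lower}
Let $0<p\le u<\infty$, $0<q\le\infty$, $s\in\re$ and $j\in\N$.
\begin{enumerate}
\item $C_j\gtrsim\max\{1,2^{j(\sigma_p-s)}\}$.
\item If $s=0$, then $C_j\gtrsim j^{\frac1q-\frac12}$.
\item If $p\le1$ and $s=\sigma_p$, then $C_j\gtrsim j^{\frac1p}+j^{\frac1q-\frac1p}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1 (Exponentials).} By \eqref{eq:plateau}, the function $h=e^{\ii2^mx_1}$ with $1\le m\le j$ has $[h]_{s,p,q}=2^{ms}$. Lemma~\ref{lem:transfer} with $m=j$ and $m=1$ gives $C_j\gtrsim\max\{1,2^{-js}\}$. This is (i) for $p\ge1$. It also allows us to assume $j\ge3$ from now on. The sum $h=\sum_{m=1}^je^{\ii2^mx_1}$ has $[h]_{0,p,q}=j^{1/q}$, while
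\begin{equation}\label{eq:lac}
\Nm{\sum_{m=1}^je^{\ii2^mx_1}}{L_p(\T^d)}\sim j^{\frac12},\qquad0<p<\infty,
\end{equation}
by \cite[Ch.~V, Thm.~8.20]{Zy}. This proves (ii).

\emph{Step 2 (One bump).} Let $p\le1$ and $\Phi(x):=\sum_n\varphi_0(2^{1-j}n)e^{\ii n\cdot x}$. By Poisson summation, $\Phi$ is the periodization of $2^{jd}\phi(2^j\cdot)$ for a fixed $\phi\in\cs$. Since $p\le1$, it follows that
\begin{equation}\label{eq:Phi}
\nm{\Phi}{L_p(\T^d)}\lesssim2^{j(d-\frac dp)}=2^{-j\sigma_p}.
\end{equation}
For $1\le k\le j-2$ we have $\Delta_k\Phi(x)=\sum_n\psi_k(n)e^{\ii n\cdot x}$. If $|x|\le2^{-k-1}$, then $|n\cdot x|\le\frac34$ for all $n$ that occur. Taking real parts, we get
\begin{equation}\label{eq:peak}
|\Delta_k\Phi(x)|\ge\frac12\sum_n\psi_k(n)\gtrsim2^{kd},\qquad|x|\le2^{-k-1},\quad1\le k\le j-2.
\end{equation}
The case $k=1$ shows $[\Phi]_{s,p,q}\gtrsim1$. Together with \eqref{eq:Phi} and Lemma~\ref{lem:transfer} this completes (i). If $s=\sigma_p$, we use \eqref{eq:peak} on the disjoint annuli $2^{-k-2}<|x|\le2^{-k-1}$ and obtain
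$$
[\Phi]_{\sigma_p,p,q}^p\gtrsim\sum_{k=1}^{j-2}2^{k(\sigma_p+d)p}\,2^{-kd}=j-2 .
$$
Hence $C_j\gtrsim j^{1/p}$.

\emph{Step 3 (Bumps on all lattices).} For the second term in (iii) we may assume $q<p\le1$. Let $Z_k:=2\pi2^{-k}\{0,\dots,2^k-1\}^d$. With independent random signs $\epsilon_{k,z}$ put
$$
h:=\sum_{k=1}^{j-2}2^{-k\frac dp}\sum_{z\in Z_k}\epsilon_{k,z}\,\Phi(\cdot-z).
$$
For every choice of signs, \eqref{eq:Phi} and the $p$-triangle inequality give $\nm{h}{L_p(\T^d)}\lesssim j^{1/p}2^{-j\sigma_p}$. For complex $a$ and $b$, at least one of the numbers $b\pm a$ has modulus at least $|a|$. We condition on all signs except $\epsilon_{k,z}$ and use \eqref{eq:peak} to get
$$
\mathbb E\,|2^{k\sigma_p}\Delta_kh(x)|^q\ge\tfrac12\big|2^{-kd}\Delta_k\Phi(x-z)\big|^q\gtrsim1,\qquad x\in B(z,2^{-k-1}),\quad z\in Z_k .
$$
For fixed $k$ these $2^{kd}$ balls are disjoint in $\T^d$, so their union has measure $\sim1$. Since $p>q$, Jensen's inequality yields
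$$
\mathbb E\,[h]_{\sigma_p,p,q}^q\ge\sum_{k=1}^{j-2}\int_{\T^d}\mathbb E\,|2^{k\sigma_p}\Delta_kh|^q\gtrsim j .
$$
Thus $[h]_{\sigma_p,p,q}\gtrsim j^{1/q}$ for some choice of signs, and Lemma~\ref{lem:transfer} gives $C_j\gtrsim j^{\frac1q-\frac1p}$.
\end{proof}

It remains to produce the iterated logarithm. The proof of Proposition~\ref{prop:p=1} suggests that an extremal function should make about $\log j$ of the classes $\mathcal A_b$ contribute equally. We arrange this by averaging Riesz products. The passage from independent variables to lacunary frequencies in Step 1 is a classical device; see, e.g., \cite{Bo}.

\begin{prop}\label{prop:loglog}
Let $p=1\le u<\infty$, $q=\frac23$ and $s=0$. Then $C_j\gtrsim j\sqrt{\log_2(1+j)}$ for all $j\in\N$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:lower}(i) we may assume that $J:=\lfloor\frac{j-1}3\rfloor\ge4$.

\emph{Step 1 (Averages of Riesz products).} Let $(\alpha_1,\dots,\alpha_J)$ be a random vector with finitely many values in $[0,1]^J$. For $\theta\in\T^J$ and $0\le m\le J$ put
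$$
\Pi_m(\theta):=\prod_{l=1}^m(1+\alpha_l\cos\theta_l),\qquad d_m(\theta):=\cos\theta_m\;\mathbb E[\alpha_m\Pi_{m-1}(\theta)]\quad(m\ge1).
$$
Then $\mathbb E\,\Pi_J=1+d_1+\dots+d_J$ is non-negative. For $\omega\in\T^J$ define
$$
\theta^\omega(x):=(\omega_m+8^mx_1)_{m=1}^J,\qquad h_\omega:=(\mathbb E\,\Pi_J)\circ\theta^\omega .
$$
The frequencies of $d_m\circ\theta^\omega$ have modulus between $\frac678^m$ and $\frac878^m$, and $\frac878^J\le2^j$. So $h_\omega$ is admissible in Lemma~\ref{lem:transfer}. It is non-negative with mean $1$, hence $\nm{h_\omega}{L_1(\T^d)}=1$. By \eqref{eq:plateau} we have $\Delta_{3m}h_\omega=d_m\circ\theta^\omega$.

For non-negative functions $v_1,\dots,v_J$ on $\T^J$ write
$$
\Gamma\big((v_m)_m\big):=\int_{\T^J}\Big(\sum_{m=1}^Jv_m^{2/3}\Big)^{3/2}\dd\theta .
$$
For fixed $x$ the map $\omega\mapsto\theta^\omega(x)$ preserves measure. Thus the mean of $[h_\omega]_{0,1,2/3}$ over $\omega$ is at least $\Gamma((|d_m|)_m)$, and Lemma~\ref{lem:transfer} gives
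\begin{equation}\label{eq:Gamma}
C_j\gtrsim\Gamma\big((|d_m|)_m\big).
\end{equation}
The functional $\Gamma$ is monotone. It is also \emph{superadditive}, by the reverse Minkowski inequality in $\ell_{2/3}$.

\emph{Step 2 (Choice of the coefficients).} Let $K:=\lfloor\log_2\frac J2\rfloor\ge1$. Let $I_1,I_2,\dots$ be independent copies of a random variable $I$ with
$$
\mathbb P(I=i)=2^{-i}\quad(1\le i<K),\qquad\mathbb P(I=K)=2^{1-K}.
$$
Then $\mathbb P(I=i)\ge2^{-i}$ for $1\le i\le K$, and $\mathbb E\,2^I=K+1$. Put $\tau_0:=0$ and $\tau_\nu:=2^{I_1}+\dots+2^{I_\nu}$. This cuts $\N$ into the blocks $(\tau_{\nu-1},\tau_\nu]$, and we set
$$
\alpha_m:=2^{-I_\nu/2}\qquad\text{for}\quad\tau_{\nu-1}<m\le\tau_\nu .
$$
For integers $0\le n\le\frac J2$ let $E_n$ be the event that $\tau_\nu=n$ for some $\nu\ge0$. Let $E_{n,i}$ be the event that $\tau_\nu=n$ and $I_{\nu+1}=i$ for some $\nu\ge0$. The function $W_n:=\mathbb E[\chi_{E_n}\Pi_n]\ge0$ depends only on $\theta_1,\dots,\theta_n$ and has integral $\mathbb P(E_n)$. On the event $\{\tau_\nu=n\}$ the product $\Pi_n$ is determined by $I_1,\dots,I_\nu$. By independence,
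\begin{equation}\label{eq:renewal}
\mathbb E[\chi_{E_{n,i}}\Pi_n]=\mathbb P(I=i)\,W_n\ge2^{-i}W_n .
\end{equation}
Markov's inequality gives $\mathbb P(\tau_\nu\le\frac J2)\ge\frac12$ whenever $\nu(K+1)\le\frac J4$. Therefore
\begin{equation}\label{eq:count}
\sum_{0\le n\le J/2}\mathbb P(E_n)=\sum_{\nu\ge0}\mathbb P\Big(\tau_\nu\le\frac J2\Big)\ge\frac J{8(K+1)} .
\end{equation}

\emph{Step 3 (The contribution of one starting point).} Let $0\le n\le\frac J2$. If $2^{i-1}<m-n\le2^i$ for some $1\le i\le K$, then $m\le J$, and we put
$$
X_{n,m}:=\prod_{n<l<m}(1+2^{-i/2}\cos\theta_l),\qquad v_{n,m}:=2^{-3i/2}\,|\cos\theta_m|\,X_{n,m}.
$$
For all other $m$ put $v_{n,m}:=0$. We have $\int X_{n,m}=1$ and $\int X_{n,m}^2\le(1+2^{-i-1})^{2^i}\le e^{1/2}$. H\"older's inequality
$$
1=\int X_{n,m}\le\Big(\int X_{n,m}^{2/3}\Big)^{3/4}\Big(\int X_{n,m}^2\Big)^{1/4}
$$
then shows that $\int X_{n,m}^{2/3}\ge e^{-1/6}$. So $\int v_{n,m}^{2/3}\gtrsim2^{-i}$. Each $i$ belongs to $2^{i-1}$ values of $m$, and Jensen's inequality gives
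\begin{equation}\label{eq:onestart}
\Gamma\big((v_{n,m})_m\big)\ge\Big(\sum_m\int v_{n,m}^{2/3}\dd\theta\Big)^{3/2}\gtrsim K^{3/2}.
\end{equation}

\emph{Step 4 (Conclusion).} Fix $m$. The events $E_{n,i}$ with $2^{i-1}<m-n\le2^i$ are pairwise disjoint, because each of them specifies the block that contains $m$. On such an event $\alpha_m\Pi_{m-1}=2^{-i/2}\,\Pi_nX_{n,m}$. As $\alpha_m\Pi_{m-1}$ is always non-negative, \eqref{eq:renewal} implies
$$
|d_m|\ge\sum_{0\le n\le J/2}W_n\,v_{n,m}.
$$
The functions $v_{n,m}$ do not depend on $\theta_1,\dots,\theta_n$, so $\Gamma((W_nv_{n,m})_m)=\mathbb P(E_n)\,\Gamma((v_{n,m})_m)$. By superadditivity, \eqref{eq:count} and \eqref{eq:onestart},
$$
\Gamma\big((|d_m|)_m\big)\ge\sum_{0\le n\le J/2}\mathbb P(E_n)\,\Gamma\big((v_{n,m})_m\big)\gtrsim\frac JK\,K^{3/2}\sim j\sqrt{\log_2(1+j)} .
$$
In view of \eqref{eq:Gamma} this is the assertion.
\end{proof}

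\subsection{The Case $\lambda\le\frac12$}

Estimate \eqref{eq:HM} below is essentially part of the theory of local Hardy-Morrey spaces; cf.\ Sawano \cite{Sa}. We include a short derivation from the classical case.

\begin{prop}\label{prop:small}
Let $0<p\le u<\infty$, $0<q\le\infty$, $s\in\re$ and $j\in\N$. Then
$$
\op{D_{2^{-j}}}\sim2^{j\frac du}\cdot\begin{cases}\max\{1,2^{-js}\},&s\ne0,\\ j^{\max\{0,\frac12-\frac1q\}},&s=0.\end{cases}
$$
\end{prop}

\begin{proof}
\emph{Step 1 (Upper bounds).} Put $f_0:=S_0f$ and $f_k:=\Delta_kf$ for $k\ge1$, so that $S_jf=f_0+\dots+f_j$. Since $|f|_{-j-1}\le\nm{f}{\E}$, formula \eqref{eq:formula} shows that only $\nm{S_jf}{\M}$ has to be estimated. For $s\ne0$ it suffices to note that
$$
|S_jf|\le\Big(\sum_{k=0}^j2^{-ks}\Big)\sup_k2^{ks}|f_k|\lesssim\max\{1,2^{-js}\}\,\sup_k2^{ks}|f_k| .
$$
For $s=0$ the bound follows by H\"older's inequality from
\begin{equation}\label{eq:HM}
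\nm{S_jf}{\M}\lesssim\nm{H}{\M},\qquad H:=\Big(\sum_{k=0}^j|f_k|^2\Big)^{\frac12}.
\end{equation}
To prove \eqref{eq:HM}, let $\nm{H}{\M}\le1$ and $B=B(y,\rho)$. By Lemma~\ref{lem:PP}, the sum of $|f_k|$ over $k\le j$ with $2^k\rho\le1$ is $\lesssim\rho^{-\frac du}$. For the remaining $k\le j$ put $v_k:=\zeta((\cdot-y)/\rho)\,f_k$. The first factor has spectrum in $B(0,2^{k-2})$ and modulus at least $1$ on $B$. Hence Proposition~\ref{prop:hp} applies, and with \eqref{eq:weight} it gives
$$
\Nm{\sum_{k\le j,\ 2^k\rho>1}f_k}{L_p(B)}\lesssim\nm{\zeta((\cdot-y)/\rho)\,H}{L_p}\lesssim\rho^{\frac dp-\frac du}.
$$
The two estimates together prove \eqref{eq:HM}.

\emph{Step 2 (Lower bounds).} Let $f:=\zeta h$, where $h$ is one of the functions $1$, $e^{\ii2^jx_1}$ and $\sum_{m=1}^je^{\ii2^mx_1}$. Then $S_jf=f$, and $\nm{f}{\M}\gtrsim\nm{h}{L_p(\T^d)}$ because $|\zeta|\ge1$ on $[-\pi,\pi]^d$. By \eqref{eq:plateau}, the ratio $\nm{f}{\E}/\nm{\zeta}{\M}$ equals $1$ for the first choice, $2^{js}$ for the second, and $j^{1/q}$ for the third if $s=0$. Now \eqref{eq:formula} and \eqref{eq:lac} give the lower bounds.
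\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

The case $\frac12<\lambda<2$ is Proposition~\ref{prop:HW}(i). By Section~\ref{sec:red} it remains to consider $\lambda=2^{\pm j}$ with $j\in\N$; note that $\Lambda_{p,q}(t)\sim\Lambda_{p,q}(t')$ for $1\le t\le t'\le2t$. Part (iii) is Proposition~\ref{prop:small}.

The upper bounds in (i), and in (ii) for $p>1$, are Proposition~\ref{prop:HW}(ii). The upper bound in (ii) for $p\le1$ follows from Proposition~\ref{prop:upper} and \eqref{eq:Cj}.

For the lower bounds we use the left inequality in \eqref{eq:Cj}. Part (i) then follows from Proposition~\ref{prop:lower}(i). If $s=\sigma_p$, we have $C_j\gtrsim\Lambda_{p,q}(j)$ by the following results: Proposition~\ref{prop:lower}(i) and (ii) for $p>1$; Proposition~\ref{prop:lower}(ii) and (iii) for $p=1$ and $q\ne\frac23$; Proposition~\ref{prop:loglog} for $p=1$ and $q=\frac23$; and Proposition~\ref{prop:lower}(iii) for $p<1$.

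Corollary~\ref{cor:main} is the case $u=p\le1$ of part (ii), where $\sigma_p-\frac dp=-d$. \qed

\section{Consequences for Equivalent (Quasi-)Norms on $\E(\R)$}\label{sec:norms}

Hovemann and Weimar \cite[Thm.~4.3]{HW} showed that $\nm{S_0f}{\M}+|f|_K$ is an equivalent (quasi-)norm on $\E$ for each $K\in\N_0$, and also for $K=\infty$ if $s>\sigma_p$. Our estimates give the exact dependence on $K$ and the exact range for $K=\infty$.

\begin{theorem}\label{thm:norms}
Let $0<p\le u<\infty$, $0<q\le\infty$ and $s\in\re$. Uniformly in $K\in\N_0$,
$$
\sup_{f\in\E\setminus\{0\}}\frac{|f|_K}{\nm{f}{\E}}\sim\begin{cases}1,&s>\sigma_p,\\ \Lambda_{p,q}(K+1),&s=\sigma_p,\\ 2^{K(\sigma_p-s)},&s<\sigma_p.\end{cases}
$$
The expression $\nm{S_0f}{\M}+|f|_\infty$ is an equivalent (quasi-)norm on $\E$ if and only if either $s>\sigma_p$, or $s=0$, $p>1$ and $q\ge2$.
\end{theorem}

\begin{proof}
The supremum is $C_{K+1}$. Its lower bounds are Propositions~\ref{prop:lower} and~\ref{prop:loglog}, and its upper bounds follow from \eqref{eq:Cj} and Theorem~\ref{thm:main}. The estimate $\nm{f}{\E}\lesssim\nm{S_0f}{\M}+|f|_\infty$ always holds. By monotone convergence $|f|_\infty=\sup_K|f|_K$, so the converse estimate holds if and only if $\sup_jC_j<\infty$. By \eqref{eq:Lambda}, the function $\Lambda_{p,q}$ is bounded exactly when $p>1$ and $q\ge2$.
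\end{proof}

\begin{remark}
For $s>\frac pu\sigma_p$ and finite $K$, the expression $\nm{f}{\M}+|f|_K$ is an equivalent (quasi-)norm as well \cite[Thm.~4.5]{HW}. The case $K=\infty$ is obtained there under the stronger assumption $s>\sigma_p$. Theorem~\ref{thm:norms} shows that this assumption cannot be dropped: the assertion for $K=\infty$ fails whenever $\frac pu\sigma_p<s\le\sigma_p$.
\end{remark}

\end{document}
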